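\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}

\begin{document}
\begin{center}
{\large\bf Cartan's theorem and its failure\\ in Finsler space forms of nonpositive curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract:}
We determine in which classes of Finsler space forms of nonpositive curvature every isoparametric hypersurface satisfies a Cartan-type formula. The formula holds in all complete space forms of zero curvature, with no condition on the reversible torsion. It fails for certain complete real analytic metrics of curvature $-1$ that are arbitrarily close to the hyperbolic metric. In forward complete space forms of zero or negative curvature, the number of distinct principal curvatures is restricted only by the dimension. In Funk spaces the principal curvatures and their multiplicities can be prescribed at will.

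\smallskip
\noindent{\bf Key words:} Finsler space form, isoparametric hypersurface, Cartan formula, Funk metric, focal submanifold.

\smallskip
\noindent{\it Mathematics Subject Classification (2020):} 53C60, 53C42, 53B40.}

\section{Introduction}

In 1938 Cartan \cite{C} proved that the distinct principal curvatures $\lambda_1,\dots,\lambda_g$ of an isoparametric hypersurface in a Riemannian space form of curvature $c$, with multiplicities $m_1,\dots,m_g$, satisfy
\begin{equation}\label{cartan}
\sum_{j\ne i}k_j\,\frac{c+\lambda_i\lambda_j}{\lambda_i-\lambda_j}=0,\qquad i=1,\dots,g,
\end{equation}
where $k_j=m_j$. For $c\le0$ he deduced that $g\le2$, and the classification follows from this bound. The deduction uses only the positivity of the $k_j$. We therefore say that the \emph{general Cartan formula} holds if, for each $i$, equation \eqref{cartan} is true for some positive numbers $k_j$.

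Isoparametric hypersurfaces of Finsler manifolds were introduced by He, Yin and Shen \cite{HYS1}; the definition is recalled in Section 2. A simply connected $n$-dimensional Finsler manifold of constant flag curvature $c$ will be denoted by $\overrightarrow N(c)$ if it is forward complete, and by $N(c)$ if it is complete in both directions. Both are called \emph{Finsler space forms}. All metrics in this paper are smooth and strongly convex on the whole slit tangent bundle, and $n\ge3$.

Ge and Ma \cite{GM} proved the general Cartan formula and the bound $g\le2$ for complete hypersurfaces of Minkowski spaces. Starting from an example of Palmer, they also gave a local example with $g=3$. The bound $g\le 2$ was asserted for Funk spaces in \cite{HYS2}, and other space forms obtained by navigation were studied in \cite{DH,HDY,X}. For general space forms, He, Chen, Yin and Ren \cite{HCYR} introduced two reversible torsions. Assuming that one of them vanishes, they proved the general Cartan formula in $N(c)$ and stated the bound $g\le2$ in $\overrightarrow N(c)$ for $c\le0$. This leaves the question whether the formula is a consequence of constant flag curvature alone.

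In this paper we answer the question for $c\le0$. First, in Section 3, we show that Cartan's restrictions disappear in forward complete space forms. By a \emph{Funk space} we mean a bounded convex domain in $\R^n$, with smooth positively curved boundary, endowed with its Funk metric. It is a space form $\overrightarrow N(-\frac14)$.

\begin{theo}\label{A}
Let $m_1,\dots,m_g$ be any positive integers with sum $n-1$.\\
$(1)$ For any distinct real numbers $\lambda_1,\dots,\lambda_g$, some $n$-dimensional Funk space contains an isoparametric hypersurface with principal curvatures $\lambda_i$ of multiplicities $m_i$.\\
$(2)$ If all $|\lambda_i|<\frac12$, the Funk space can be chosen to depend only on $n$, and the isoparametric function can be chosen real analytic and without critical points. All its level sets then have $g$ distinct principal curvatures.\\
$(3)$ Some $\overrightarrow N(0)$ contains an isoparametric hypersurface with $g$ distinct positive principal curvatures of multiplicities $m_i$.
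\end{theo}

Next, in Section 4, we prove a restriction that holds in every complete space form with $c\le0$.

\begin{theo}\label{B}
Let $M$ be a connected isoparametric hypersurface of $N(c)$, $c\le0$. Then at most one of its distinct principal curvatures satisfies $|\lambda_i|>\sqrt{-c}$. In particular, if $c=0$, then $g\le2$, formula \eqref{cartan} holds with $k_j=m_j$, and all shape operators of the focal submanifold, if there is one, vanish.
\end{theo}

Finally, in Section 5, we show that completeness does not restore the formula when $c<0$. This requires the construction of suitable complete space forms.

\begin{theo}\label{C}
Let $m_1,m_2\ge1$ and $m_1+m_2=n-1$. For every $\beta$ sufficiently close to $0$ there is a real analytic space form $N(-1)$, with an isometric action of $O^+(1,m_2)\times O(m_1+1)$, that has the following properties.\\
$(1)$ The principal orbits are isoparametric hypersurfaces. They are the tubes of radius $t>0$ over an orbit $S\cong\R^{m_2}$. With respect to the outward normal, their principal curvatures are
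$$-\coth t\quad\text{and}\quad-\tanh(t+\beta),$$
with multiplicities $m_1$ and $m_2$.\\
$(2)$ The focal submanifold $S$ has shape operator $-(\tanh\beta)\,\mathrm{Id}$ for every unit normal.\\
Thus for $\beta\ne0$ the general Cartan formula fails and $S$ is not anisotropic-minimal. As $\beta\to0$, the fundamental tensors converge to a hyperbolic metric, uniformly on the whole space.
\end{theo}

When $g=2$, the general Cartan formula says that $c+\lambda_1\lambda_2=0$. The three theorems therefore give the following answer.

\begin{coro}
Fix $n\ge3$ and $c\le0$. The general Cartan formula holds for all connected isoparametric hypersurfaces of all $N(c)$ if and only if $c=0$. For no such $c$ does it hold in all $\overrightarrow N(c)$.
\end{coro}

\begin{rema}
Theorem \ref{A} shows that the bound $g\le2$ of \cite{HYS2} is not valid for general Funk spaces. A hypersurface that is closed in a Funk space need not be complete in $\R^n$, so the theorem of \cite{GM} cannot be transferred to it. We do not decide whether $g\ge3$ can occur in a space form of negative curvature that is complete in both directions.
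\end{rema}

\section{Preliminaries}

\subsection{Isoparametric hypersurfaces}

Let $g_y$ be the fundamental tensor of $(N,F)$, and let $D^y$ be the Berwald covariant derivative with reference vector $y$. A unit vector $\n$ is \emph{normal} to a submanifold $M$ if $g_\n(\n,TM)=0$, that is, if $TM$ is tangent to the indicatrix at $\n$. The \emph{shape operator} is $A_\n X=-(D^\n_X\n)^\top$, and its eigenvalues are the \emph{principal curvatures}. If $\operatorname{tr}A_\n=0$ for all unit normals, $M$ is \emph{anisotropic-minimal}.

Let $f$ be a nonconstant $C^1$ function on $N$ that is smooth where $df\ne0$. There the gradient is defined by $df=g_{\nabla f}(\nabla f,\cdot)$, and $\hat\Delta f=\operatorname{tr}D^{\nabla f}\nabla f$. As in \cite{HYS1,HCYR}, $f$ is \emph{isoparametric} if on this set
\begin{equation}\label{iso}
F(\nabla f)=\tilde a(f),\qquad \hat\Delta f=\tilde b(f),
\end{equation}
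with $\tilde a$ smooth and $\tilde b$ continuous. The regular level sets of $f$, and their components, are called \emph{isoparametric hypersurfaces}. They are closed subsets of $N$. If the flag curvature is constant, their principal curvatures are constant \cite{HYS1,HCYR}.

\begin{lemm}\label{crit}
Let $s$ be a smooth function on an open set, and let $\n$ be a unit normal field of its level sets with $ds(\n)=1$. Suppose that the principal curvatures of the level sets depend only on $s$. Then $f=h(s)$ satisfies \eqref{iso} whenever $h$ is smooth and $h'>0$.
\end{lemm}
\begin{proof}
We have $ds=g_\n(\n,\cdot)$, so $\nabla s=\n$ and the integral curves of $\n$ are geodesics. Hence $F(\nabla f)=h'(s)$ and $\hat\Delta f=h''(s)-h'(s)\operatorname{tr}A_\n$.
\end{proof}

\subsection{Parallel hypersurfaces and tubes}

Let $M$ be a hypersurface of $N(c)$ with unit normal field $\n$. Let $\gamma_x$ be the geodesic with $\dot\gamma_x(0)=\n(x)$, and put $\phi_s(x)=\gamma_x(s)$. Let $\mathfrak s$ solve $\mathfrak s''+c\,\mathfrak s=0$, $\mathfrak s(0)=0$, $\mathfrak s'(0)=1$. If $A_\n X=\lambda X$, the Jacobi equation gives
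\begin{equation}\label{jac}
d\phi_s(X)=\big(\mathfrak s'(s)-\lambda\,\mathfrak s(s)\big)E(s),
\end{equation}
where $E$ is parallel along $\gamma_x$ and $E(0)=X$; see \cite[Section 3]{HCYR}. In particular, $\dot\gamma_x(s)$ is normal to the image of $d\phi_s$. For $c\le0$, the factor in \eqref{jac} has a real zero exactly when $|\lambda|>\sqrt{-c}$. This zero is unique and determines $\lambda$. We call it a \emph{focal time}.

We also use the tubular neighbourhood theorem of Alves and Javaloyes \cite{AJ}: over a relatively compact open part of an embedded submanifold, the exponential map sends the normal vectors of length less than a small $\varepsilon$, including the zero vectors, homeomorphically onto an open subset of $N$.

\subsection{Projectively flat metrics}

The facts in this subsection are classical; see \cite{Be,S}. A Finsler metric on a domain of $\R^n$ has straight geodesics if and only if $F_{x^ky^l}y^k=F_{x^l}$. Its geodesic coefficients are then $G^i=Py^i$, and its projective factor $P$ and flag curvature $K$ are
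\begin{equation}\label{PK}
P=\frac{F_{x^k}y^k}{2F},\qquad K=\frac{P^2-P_{x^k}y^k}{F^2}.
\end{equation}
Since $\partial G^i/\partial y^j=P\delta^i_j+P_{y^j}y^i$, the shape operator of a hypersurface satisfies
\begin{equation}\label{shape}
A_\n X\equiv-d\n(X)-P(\n)X\pmod\n .
\end{equation}

The Funk metric of $\Omega$ is $\Theta(x,y)=1/T$, where $T>0$ and $x+Ty\in\partial\Omega$. Its indicatrix at $x$ is $\partial\Omega-x$. It satisfies
\begin{equation}\label{okada}
\Theta_{x^k}=\Theta\,\Theta_{y^k},
\end{equation}
so that $P=\frac12\Theta$ and $K=-\frac14$. Equation \eqref{okada} follows by implicit differentiation. It remains true locally if $\partial\Omega$ is replaced by any hypersurface transverse to the ray.

On the unit ball, Berwald's metric is $B=\Theta/(1-x\cdot U)$, where $U=x+Ty$. It is a forward complete Finsler metric with $K=0$.

\section{Isoparametric hypersurfaces in forward complete space forms}

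\subsection{A family of paraboloids}

Write $x=(x',x_n)$, and let $i,j$ range over $1,\dots,n-1$. Put
$$\delta(x)=x_n-|x'|^2,\qquad \Pi=\{\delta>0\}.$$
For $u\in\R^{n-1}$ let
$$\hat u=(u,|u|^2)\in\partial\Pi,\qquad e_j=\frac{\partial\hat u}{\partial u_j},\qquad \ell(x,u)=\delta(x)+|x'-u|^2 .$$
The function $\ell(\cdot,u)$ is affine, vanishes on the tangent plane of $\partial\Pi$ at $\hat u$, and is positive on $\Pi$.

Given constants $a_j$, define $x=\Phi(t,u)$ by
$$x_j=(1+a_jt)u_j,\qquad x_n=t+\sum_j(1+a_jt)u_j^2 .$$
Direct computation gives
\begin{gather}
\partial_{u_j}\Phi=(1+a_jt)e_j,\qquad \hat u-\Phi=-t\,\partial_t\Phi,\label{p1}\\
\ell(\Phi,u)=t\Big(1-\sum_ja_ju_j^2\Big),\qquad
\delta(\Phi)=t\Big(1-\sum_ja_j(1+a_jt)u_j^2\Big).\label{p2}
\end{gather}
If no $1+a_jt$ vanishes, $\Phi(t,\cdot)$ parametrizes the paraboloid
\begin{equation}\label{p3}
x_n=t+\sum_j\frac{x_j^2}{1+a_jt}.
\end{equation}

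\subsection{Funk spaces}

For $L>0$, round off the edge of the lens $\{|x'|^2<x_n<1-L|x'|^2\}$. This gives a convex domain $\Omega_L$ with smooth positively curved boundary, which is contained in the lens and coincides with it near the two vertices $(0,0)$ and $(0,1)$. Fix $\rho>0$ such that $\hat u\in\partial\Omega_L$ for $|u|<\rho$.

\begin{lemm}\label{funk}
Let $\Sigma=\{x_n=t+\sum\mu_jx_j^2\}$, and put $u_j=\mu_jx_j$ on $\Sigma$. At the points of $\Sigma\cap\Omega_L$ where $|u|<\rho$, the vector $\n=\hat u-x$ is a unit normal for the Funk metric, and the principal curvatures are $\frac12-\mu_j$.
\end{lemm}
\begin{proof}
In the coordinates $x_j$ on $\Sigma$ we have $\partial x/\partial x_j=e_j$ and $\partial\hat u/\partial x_j=\mu_je_j$. The $e_j$ span the tangent plane of the indicatrix $\partial\Omega_L-x$ at $\n$, so $\n$ is a unit normal. Now $d\n(e_j)=(\mu_j-1)e_j$ and $P(\n)=\frac12$, and \eqref{shape} applies.
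\end{proof}

\subsection{Metrics of zero curvature}

Let $x\in\Pi$. Unless $y$ points vertically upwards, there are unique $T>0$ and $u$ with $x+Ty=\hat u$. For a positive smooth function $w$ on $\R^{n-1}$ put
$$F_w(x,y)=\frac{w(u)}{T\,\ell(x,u)} .$$
This is a form of the construction of metrics with $K=0$ in \cite{Be,S}.

\begin{lemm}\label{flat}
Let $w_0=(1+|u|^2)^2$. If $w-w_0$ is supported in $\{|u|\le1\}$ and is sufficiently $C^2$-small, then $F_w$ extends to a forward complete Finsler metric on $\Pi$ with straight geodesics, $P=1/T$ and $K=0$.
\end{lemm}
\begin{proof}
The projective map $x\mapsto\bar x=(2x',x_n-1)/(x_n+1)$ sends $\Pi$ onto the unit ball. Let $U$ be the image of $\hat u$. The differential at $x$ sends $\hat u-x$ to $\frac{1+|u|^2}{1+x_n}(U-\bar x)$, and
$$1-\bar x\cdot U=\frac{2\ell(x,u)}{(1+x_n)(1+|u|^2)} .$$
Hence $F_{w_0}$ is the pull-back of $2B$. Near the upward vertical direction $|u|$ is large, so $F_w=F_{w_0}$ there and $F_w$ extends smoothly. It is forward complete because it is uniformly comparable with $F_{w_0}$.

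To prove strong convexity, fix $x$ and put $q=(u-x')/\ell$. Let $\varphi(u)=F_w(x,\hat u-x)=w/\ell$. Below, $dF_w$ and $\operatorname{Hess}F_w$ are derivatives in $y$ at $y=\hat u-x$. We have
\begin{equation}\label{dF}
dF_w(e_i)=\varphi_i=\frac{w_i-2wq_i}{\ell},\qquad
\operatorname{Hess}F_w(e_i,e_j)=\varphi_{ij}-2\delta_{ij}\,dF_w(\partial_n).
\end{equation}
Since $\partial_n=\sum q_ie_i-y/\ell$, homogeneity gives $dF_w(\partial_n)=q\cdot\nabla\varphi-\varphi/\ell$. Using $\partial q_i/\partial u_j=\delta_{ij}/\ell-2q_iq_j$, we obtain
\begin{multline*}
\ell\operatorname{Hess}F_w(e_i,e_j)=w_{ij}-2\big(w_iq_j+w_jq_i+(q\cdot\nabla w)\delta_{ij}\big)\\
+4w\big(2q_iq_j+|q|^2\delta_{ij}\big).
\end{multline*}
For fixed $u$, every $q\in\R^{n-1}$ arises from some $x\in\Pi$. So for $w=w_0$ this matrix is positive definite for all $(u,q)$. Its part of degree two in $q$ is at least $4|q|^2I$. Therefore the matrix is at least $\varepsilon(1+|q|^2)I$ on $\{|u|\le1\}$, for some $\varepsilon>0$. Changing $w_0$ to $w$ alters it by $O\big(\|w-w_0\|_{C^2}(1+|q|^2)\big)$. Thus $F_w$ is strongly convex.

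Finally, let $\Theta_\epsilon=1/T_\epsilon$ be defined locally by the hypersurface $\delta+\epsilon w(x')=0$. The differential of $\delta$ at $\hat u$ takes the value $-\ell$ on $\hat u-x$. Hence $\partial_\epsilon T_\epsilon=Tw/\ell$ and $F_w=-\partial_\epsilon\Theta_\epsilon$ at $\epsilon=0$. Differentiating \eqref{okada} in $\epsilon$ gives $(F_w)_{x^k}=(\Theta_0F_w)_{y^k}$. By homogeneity the geodesics are straight, and \eqref{PK} gives $P=\Theta_0$ and $K=0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

For (1) and (2), let $\mu_1,\dots,\mu_{n-1}$ be the numbers $\frac12-\lambda_i$, each repeated $m_i$ times.

\medskip
(1) Take $L>\max|\mu_j|$ and $t=1-\eta$, with $\eta>0$ small. The paraboloid $\Sigma$ of Lemma \ref{funk} meets $\overline\Omega_L$ exactly in the small disc $\sum(L+\mu_j)x_j^2\le\eta$ near the upper vertex. On this disc $|u|<\rho$. So $M=\Sigma\cap\Omega_L$ has the required principal curvatures.

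It remains to find an isoparametric function on all of $\Omega_L$. For $x\in\Sigma$ put $\Psi(x,s)=\hat u+e^{-s}(x-\hat u)$. Since $\ell>0$ on $\overline M$, the vector $\hat u-x$ is transverse to $\Sigma$ there, and $\Psi$ is a diffeomorphism near $\overline M\times\{0\}$. For small $s$, $\Psi(\cdot,s)$ parametrizes the paraboloid
$$\Sigma_s:\quad x_n=e^{-s}t+\sum_j\frac{\mu_j}{\mu_j+e^{-s}(1-\mu_j)}\,x_j^2$$
and preserves the value of $u$. Each $\Sigma_s\cap\overline\Omega_L$ is again a small disc close to $\overline M$. So the $\Sigma_s$, $|s|\le\varepsilon$, foliate the part of $\Omega_L$ lying between $\Sigma_\varepsilon$ and $\Sigma_{-\varepsilon}$. By Lemma \ref{funk} their unit normal is $\hat u-\Psi=\partial_s\Psi$, and their principal curvatures depend only on $s$.

Choose a smooth function $h$ with $h'>0$ for $|s|<\varepsilon/2$ and $h'=0$ elsewhere. Extend $f=h(s)$ by constants above and below the foliated region. By Lemma \ref{crit}, $f$ is a smooth isoparametric function on $\Omega_L$, and $M$ is a regular level set.

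\medskip
(2) We work in $\Omega_1$. Now $0<\mu_j<1$. Put $a_j=(\mu_j^{-1}-1)/t_0$, with $t_0>0$ so small that all $a_j>\rho^{-2}$. Fix $x\in\Pi$. The right side of \eqref{p3} is convex in $t\ge0$, is less than $x_n$ at $t=0$, and tends to infinity. So \eqref{p3} has a unique solution $t(x)>0$, and the $t$-derivative of the right side is positive there. Hence $t(x)$ is real analytic and has no critical points.

Write $x=\Phi(t,u)$. By \eqref{p2}, $\delta(x)>0$ implies $\sum a_ju_j^2<1$, so $|u|<\rho$. Lemma \ref{funk} therefore applies at every point of $\Omega_1$. The level sets of $t$ have unit normal $\n=-t\,\partial_t\Phi$ and principal curvatures $\frac12-(1+a_jt)^{-1}$. Thus $f=-\log t$ satisfies
$$F(\nabla f)=1,\qquad \hat\Delta f=\sum_j\frac1{1+a_je^{-f}}-\frac{n-1}2$$
throughout $\Omega_1$. The level $t=t_0$ in $\Pi$ is the disc $\sum(1-\mu_j)x_j^2<t_0$, which lies in $\Omega_1$ when $t_0$ is small. Its principal curvatures are the $\lambda_i$.

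\medskip
(3) Choose the $a_j$ close to $-2$, taking $g$ distinct values with multiplicities $m_i$. Let $\chi$ be a cut-off function supported in the unit ball and equal to $1$ near $0$. Put
$$w=w_0-\chi(u/\eta)|u|^4-\chi(u)\sum_j(a_j+2)u_j^2 .$$
For small $\eta$, Lemma \ref{flat} applies. Near $u=0$ we have $w=1-\sum a_ju_j^2$.

Let $t_0$ be large. For $t\ge t_0$ the right side of \eqref{p3} increases to infinity with positive derivative. So \eqref{p3} defines a smooth function $t$ on the part of $\Pi$ above the paraboloid $t=t_0$. There $\sum a_j(1+a_jt)u_j^2<1$, with large positive coefficients. Hence $u$ is small and $w=1-\sum a_ju_j^2$.

By \eqref{p2}, $\ell=tw$ and $q_j=-a_ju_j/w$. It follows that $F_w(\hat u-x)=1/t$, and \eqref{dF} gives $dF_w(e_j)=0$. Thus
$$\n=t(\hat u-x)=-t^2\partial_t\Phi$$
is a unit normal of the level sets. We have $P(\n)=t$ and $\partial_{u_j}\n=-a_jt^2e_j$. By \eqref{shape} and \eqref{p1}, the principal curvatures are $-t/(1+a_jt)>0$.

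The function $s=1/t$ satisfies $ds(\n)=1$. Take a smooth $h$ with $h'>0$ on $(0,\frac1{2t_0})$ and constant afterwards, and extend $h(s)$ by this constant to $\Pi$. Lemma \ref{crit} completes the proof.\hfill$\square$

\section{Focal submanifolds in complete space forms}

Let $M$ be a connected isoparametric hypersurface of $N(c)$, $c\le0$. We use only that $M$ is a closed subset of $N$ and has constant principal curvatures.

For every compact interval $I$, the map $(x,s)\mapsto\gamma_x(s)$ is proper on $M\times I$. Indeed, the geodesic flow is complete in both directions, so in bounded time it moves a compact set of unit vectors within a compact set.

\subsection{The focal fibration}

The next lemma extends \cite[Lemma 2.1]{GM}; compare \cite[Section 4]{HCYR}.

\begin{lemm}\label{fib}
Let $s_i$ be the focal time of $\lambda_i$. Then $\phi_{s_i}$ factors through an immersion $S_i\to N$, and $x\mapsto\dot\gamma_x(s_i)$ identifies $M$ with the unit normal bundle of $S_i$. In particular, $M\to S_i$ is a bundle of $m_i$-spheres.
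\end{lemm}
\begin{proof}
The map $\phi=\phi_{s_i}$ is proper, and by \eqref{jac} it has constant rank $n-1-m_i$. So each component $C$ of a fibre is a compact $m_i$-manifold. Every point of $C$ has a neighbourhood that $\phi$ maps submersively onto a submanifold through $\phi(C)$. The germ of this submanifold at $\phi(C)$ is locally constant along $C$, hence constant. Call it $S_C$.

Since $C$ is compact, it has a neighbourhood $C\times S_C$ on which $\phi$ is the projection, after $S_C$ is shrunk. These neighbourhoods make the set $S_i$ of fibre components a Hausdorff manifold immersed in $N$.

The map $x\mapsto\dot\gamma_x(s_i)$ embeds $M$ in the unit tangent bundle. It sends $C$ into the unit normal sphere of $S_C$ at $\phi(C)$. That sphere is connected and has the same dimension $m_i\ge1$ as $C$, so $C$ is mapped onto it.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Suppose that there are at least two focal times. Number them so that $s_1<s_2$ and none lies between these two. Form a space $Z$ from $M\times[s_1,s_2]$ by collapsing the two ends along the fibrations $M\to S_1$ and $M\to S_2$. The map $(x,s)\mapsto\gamma_x(s)$ induces a proper map $Z\to N$.

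By \eqref{jac}, this map is a local diffeomorphism on $M\times(s_1,s_2)$. Near a point of $S_1$, Lemma \ref{fib} identifies it with the normal exponential map of $S_1$. Near a point of $S_2$, it is the normal exponential map of $S_2$ for the reverse metric $F(x,-y)$. By the tubular neighbourhood theorem it is a local homeomorphism everywhere. Being proper, it is a covering. Hence $Z$ is homeomorphic to $N$, which is contractible by the Cartan--Hadamard theorem \cite{BCS}.

We now argue with $\mathbb Z_2$-cohomology, as M\"unzner \cite{M} did for spheres. The Mayer--Vietoris sequence gives
\begin{equation}\label{MV}
H^k(M)=H^k(S_1)\oplus H^k(S_2),\qquad k\ge1 .
\end{equation}
So the pull-backs $H^*(S_i)\to H^*(M)$ are injective. The Gysin sequences then give surjections $H^{k+m_i}(M)\to H^k(S_i)$ for all $k\ge0$. Let $d$ be the largest integer with $H^d(M)\ne0$. Taking $k=0$ shows that $d\ge1$. By \eqref{MV}, $H^d(S_i)\ne0$ for some $i$. Then $H^{d+m_i}(M)\ne0$, a contradiction.

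If $c=0$, it follows that at most one $\lambda_i$ is nonzero. Hence $g\le2$ and every term of \eqref{cartan} vanishes. The tangent spaces of the focal submanifold are spanned by the Jacobi fields \eqref{jac} with $\lambda=0$, and these are parallel. So the shape operator vanishes for each normal $\dot\gamma_x(s_i)$. By Lemma \ref{fib}, these are all the unit normals.\hfill$\square$

\section{Complete space forms of negative curvature}

We first construct the geodesics and then recover the metric from them. Along a hyperbolic geodesic, a suitable function of the distance to a subspace is a product of two M\"obius functions of a projective parameter. We raise one of the two factors to a power $\alpha$ close to $1$. The use of holomorphic curves is suggested by the work of Bryant \cite{Br} and of LeBrun and Mason \cite{LM}, and the vector field $v$ in Lemma \ref{K} is a variation of L\"owner's type \cite{L}. No result of these papers is needed.

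\subsection{A family of curves}

Let $Q(X)=\langle X,X\rangle$ be the form of signature $(+,-,\dots,-)$ on $\R^{m_2+1}$, and fix a future unit vector $X_0$. Consider the hyperboloid
$$H=\{(X,Y)\in\R^{m_2+1}\times\R^{m_1+1}:\ Q(X)-|Y|^2=1,\ X\text{ future}\},$$
with its hyperbolic norm $|\cdot|_H$. Put
$$r=|Y|^2,\qquad N=\{r<1\},\qquad S=\{r=0\},$$
and let $G=O^+(1,m_2)\times O(m_1+1)$. The orbits of $G$ are the level sets of $r$. Projectively, $N$ is the ellipsoid $Q(X)>2|Y|^2$. Its Klein metric, which is complete and has curvature $-1$, is
\begin{equation}\label{klein}
F_1(y)^2=\frac{dr(y)^2}{4(1-r)^2}+\frac{|y|_H^2+|dY(y)|^2}{1-r}.
\end{equation}

By a \emph{direction} we mean a ray in a tangent space of $H$. Every direction is tangent at $\zeta=1$ to a unique curve
$$\zeta^{-1/2}(A+B\zeta,\ a+b\zeta),\qquad\text{where}\quad Q(A+B\zeta)-|a+b\zeta|^2=\zeta .$$
This curve is a geodesic of $H$. Suppose that the base point has $r=|a+b|^2\le\frac32$. Then along the curve $2-r=(1-\sigma\zeta)(\kappa-\tau/\zeta)$, where
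\begin{equation}\label{kst}
\tau=|a|^2,\qquad \kappa\sigma=|b|^2,\qquad \kappa+\sigma\tau=2-2a\cdot b .
\end{equation}
Here we take for $\kappa$ the larger of the two numbers with product $|a|^2|b|^2$ and sum $2-2a\cdot b$. This sum exceeds $|a|^2+|b|^2$, so $\kappa>\max(|a|^2,|b|^2)$. The directions over $\{r\le\frac32\}$ form a compact set modulo $G$. Hence $(\kappa,\sigma,\tau)$ ranges over a compact set $\mathcal K$ on which $0\le\sigma<1$ and $0\le\tau<\kappa$.

For $\alpha$ near $1$ we replace $2-r$ by the function
\begin{equation}\label{R}
R(\zeta)=(1-\sigma\zeta)^\alpha\Big(\kappa-\frac\tau\zeta\Big).
\end{equation}

\begin{lemm}\label{W}
There is a simply connected domain $\mathcal O\subset\mathbb C\setminus[1,\infty)$ with the following property. For $(\alpha,\kappa,\sigma,\tau)$ near $\{1\}\times\mathcal K$ it contains $0$ and $\sigma$, and for $i=1,2,3$ and $\sigma\zeta\in\mathcal O$,
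\begin{equation}\label{fac}
R(\zeta)-i=e^{h_i(\sigma\zeta)}\,\frac{P_i(\zeta)}\zeta,\qquad P_i(\zeta)=-p_i\sigma\zeta^2+q_i\zeta-\tau .
\end{equation}
The function $h_i$ is holomorphic on $\mathcal O$ and real on the real axis. It and the real numbers $p_i>0$, $q_i$ depend analytically on $(\alpha,\kappa,\sigma\tau)$. The zeros of $P_i$ satisfy $\sigma\zeta\in\mathcal O$. For $\alpha=1$ we have $h_i=0$, $p_i=\kappa$ and $q_i=\kappa+\sigma\tau-i$.
\end{lemm}
\begin{proof}
Let $W_i(x)=(1-x)^\alpha(\kappa x-\sigma\tau)-ix$. On $\{1\}\times\mathcal K$ this is a quadratic polynomial with leading coefficient $-\kappa$, and it is negative on $[1,\infty)$. Choose a Jordan domain $\mathcal O$, symmetric about the real axis and relatively compact in $\mathbb C\setminus[1,\infty)$, that contains $0$, all values of $\sigma$ on $\mathcal K$, and all zeros of these polynomials.

For nearby parameters, $W_i$ has exactly two zeros in $\mathcal O$. By the argument principle, their symmetric functions are analytic in $(\alpha,\kappa,\sigma\tau)$. Since $W_i(0)=-\sigma\tau$, we can write
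$$W_i(x)=e^{h_i(x)}(-p_ix^2+q_ix-\sigma\tau),\qquad h_i(0)=0 .$$
Now put $x=\sigma\zeta$ and divide by $\sigma\zeta$. The case $\sigma=0$ follows by continuity.
\end{proof}

On the data $(A,B,a,b,\kappa,\sigma,\tau)$ we impose the polynomial identities
\begin{equation}\label{six}
|a+b\zeta|^2=-P_2(\zeta),\qquad Q(A+B\zeta)=-P_3(\zeta),
\end{equation}
which amount to six equations. For $\zeta$ near $1$ define
\begin{equation}\label{curve}
\Gamma(\zeta)=\zeta^{-1/2}\Big(e^{h_3(\sigma\zeta)/2}(A+B\zeta),\ e^{h_2(\sigma\zeta)/2}(a+b\zeta)\Big).
\end{equation}
By \eqref{fac}, along this curve $Q(X)=3-R$ and $|Y|^2=2-R$. So $\Gamma$ lies in $H$, and $r=2-R$ along it.

For $\alpha=1$, the system \eqref{six} consists of \eqref{kst} and the three regular equations $Q(A+B\zeta)-|a+b\zeta|^2=\zeta$. The Jacobian of \eqref{kst} with respect to $(\kappa,\sigma,\tau)$ is $\pm(\kappa-\sigma\tau)\ne0$. So the system is regular, and the direction of $\Gamma'(1)$ is a local coordinate on its solution set.

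Apply the implicit function theorem over the compact disc $\{X\in\R_+X_0,\ r\le\frac32\}$. For $\alpha$ near $1$, every direction over this disc is the direction of $\Gamma'(1)$ for a unique solution close to the one for $\alpha=1$. This solution is analytic in $\alpha$ and in the direction. By uniqueness it is equivariant under the stabilizer of $X_0$. We extend it by $G$ to all directions over $\{r<\frac32\}$.

For $\rho$ near $1$, the substitution
\begin{equation}\label{scale}
(A,a)\mapsto\rho^{-1/2}(A,a),\quad (B,b)\mapsto\rho^{1/2}(B,b),\quad (\sigma,\tau)\mapsto(\rho\sigma,\tau/\rho)
\end{equation}
preserves $\kappa$, $\sigma\tau$ and \eqref{six}. It replaces $\Gamma(\zeta)$ by $\Gamma(\rho\zeta)$. Hence the arcs \eqref{curve} fit together into a $G$-invariant analytic family of oriented curves, with exactly one curve in each direction.

\subsection{The metric}

Define a function $\mathcal D_\alpha$ of nonzero tangent vectors, positively homogeneous of degree two, by
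$$\mathcal D_\alpha\big(\Gamma'(1)\big)=e^{2h_1(\sigma)}\,\Delta,\qquad \Delta=q_1^2-4p_1\sigma\tau .$$
Here $\Delta$ is the discriminant of $P_1$. On $N$ we set
$$F_\alpha=\frac{\sqrt{\mathcal D_\alpha}}{2(1-r)} .$$

By \eqref{fac}, $1-r=e^{h_1}P_1/\zeta$, and by \eqref{six}, $\sigma,\tau\ge0$. So over $N$ we have $P_1(1)>0$, which forces $\Delta>0$. The substitution \eqref{scale} gives
$$F_\alpha\big(\Gamma'(\zeta)\big)=\frac{\sqrt\Delta}{2P_1(\zeta)} .$$
If $\sigma,\tau>0$, then $P_1$ has roots $0<\zeta_-<1<\zeta_+<1/\sigma$. The arc length $t$, measured from $\zeta=1$, then satisfies
\begin{equation}\label{z}
z:=e^{2t}=\frac{\zeta_+-1}{1-\zeta_-}\cdot\frac{\zeta-\zeta_-}{\zeta_+-\zeta}.
\end{equation}
For $\alpha=1$ this is the cross-ratio formula for the Klein metric, so our notation agrees with \eqref{klein}.

\begin{lemm}\label{conv}
For $\alpha$ near $1$, $F_\alpha$ is a complete, real analytic, $G$-invariant Finsler metric on $N$. Its fundamental tensor lies between $1-C|\alpha-1|$ and $1+C|\alpha-1|$ times the Klein metric, where $C$ is a constant.
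\end{lemm}
\begin{proof}
The function $\mathcal D_\alpha$ is analytic over $\{r<\frac32\}$, and in particular across $r=1$. At a point with $r=1$ we have $P_1(1)=0$. There $\Delta=P_1'(1)^2$ and $dr(\Gamma'(1))=-e^{h_1(\sigma)}P_1'(1)$. So $\mathcal D_\alpha=dr^2$ over $\{r=1\}$, for every $\alpha$.

Thus $\mathcal D_\alpha-\mathcal D_1$ is divisible by $(\alpha-1)(1-r)$, and
$$F_\alpha^2=F_1^2+\frac{(\alpha-1)\,\mathcal Q_\alpha}{1-r}.$$
Here $\mathcal Q_\alpha$ is $G$-invariant, homogeneous of degree two, and analytic in $\alpha$ and in the nonzero vectors over $\{r<\frac32\}$. By compactness modulo $G$, its fibrewise Hessian is uniformly bounded with respect to $|\cdot|_H$ over $\{r\le1\}$. By \eqref{klein}, $F_1^2\ge|y|_H^2/(1-r)$. This proves the estimate, which implies strong convexity and completeness in both directions.
\end{proof}

\subsection{The flag curvature}

\begin{lemm}\label{K}
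The curves \eqref{curve} are the geodesics of $F_\alpha$, and $F_\alpha$ has constant flag curvature $-1$.
\end{lemm}
\begin{proof}
Parametrized by arc length, the curves define a flow on the unit tangent bundle. By continuity it suffices to work at a unit vector where $A\wedge B\ne0$, $a\wedge b\ne0$ and $dr\ne0$. These conditions are analytic and hold somewhere when $\alpha$ is near $1$, so they hold on a dense set. They imply $\sigma,\tau>0$.

Let $\gamma$ be the germ at $t=0$ of the corresponding curve. Let $\mathcal J$ be the space of variation fields of $\gamma$ through unit speed curves of the family. It has dimension $2n-1$.

\medskip
\noindent\emph{Step 1: a description of $\mathcal J$.} For $\gamma$ and each nearby curve, use the function $z$ of \eqref{z} as coordinate on the Riemann sphere. After clearing a denominator, $A+B\zeta$ and $a+b\zeta$ become vector polynomials $\mathbf X(z)$ and $\mathbf Y(z)$ of degree one. A point of the curve is determined by the ray of $\mathbf X(z)$, the ray of $\mathbf Y(z)$ and the number $R(z)$. A variation at fixed $z$ is therefore described by polynomials $\delta\mathbf X$, $\delta\mathbf Y$ of degree at most one, together with the function $v$ defined by $\delta R=v\,\partial_zR$.

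By \eqref{R}, $dR/R$ is a rational $1$-form. Its poles are simple and lie at the four distinct points $\zeta=0,\ \tau/\kappa,\ 1/\sigma,\ \infty$. So its zero divisor $\mathcal Z$ has degree two. Since $\alpha$ is fixed, $\delta R/R$ is a rational function with at most simple poles, located at the same four points. At $z=0$ and $z=\infty$ we have $R=1$ throughout the variation, and $dR\neq0$. Consequently,
\begin{equation}\label{v}
\begin{gathered}
v\,\partial_z\text{ is a real rational vector field with poles bounded by }\mathcal Z,\\
\text{and it vanishes at }0\text{ and }\infty .
\end{gathered}
\end{equation}
Such vector fields form a space of dimension three.

The plane spanned by $A$ and $B$ contains the timelike vector $A+B$, so $Q(\mathbf X)$ has two simple real zeros. The polynomial $\mathbf Y\cdot\mathbf Y$ has two simple complex conjugate zeros. By \eqref{fac} and \eqref{six}, these points are simple zeros of $R-3$ and of $R-2$ respectively, throughout the variation. So each of them moves with velocity $-v$. Differentiating $Q(\mathbf X)=0$ and $\mathbf Y\cdot\mathbf Y=0$, we get
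\begin{equation}\label{four}
\begin{aligned}
\langle\mathbf X,\delta\mathbf X-v\mathbf X'\rangle&=0&&\text{at the zeros of }Q(\mathbf X),\\
\mathbf Y\cdot(\delta\mathbf Y-v\mathbf Y')&=0&&\text{at the zeros of }\mathbf Y\cdot\mathbf Y .
\end{aligned}
\end{equation}

These are four independent real conditions. Indeed, $\mathbf X$ and $\mathbf Y$ never vanish, and the values of $\delta\mathbf X$ at two real points and of $\delta\mathbf Y$ at one nonreal point can be prescribed freely. Let $\mathcal T$ be the space of all triples $(\delta\mathbf X,\delta\mathbf Y,v)$ satisfying \eqref{v} and \eqref{four}. Then
$$\dim\mathcal T=2(n+1)+3-4=2n+1 .$$
Every triple defines a vector field along $\gamma$, with components $\delta\mathbf X$ modulo $\mathbf X$, $\delta\mathbf Y$ modulo $\mathbf Y$, and $v\,\partial_zR$. The triples $(\mathbf X,0,0)$ and $(0,\mathbf Y,0)$ lie in $\mathcal T$ and define the zero field. So the fields obtained from $\mathcal T$ form a space of dimension at most $2n-1$. This space contains $\mathcal J$, and hence equals $\mathcal J$.

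\medskip
\noindent\emph{Step 2: division.} Let $J\in\mathcal J$ vanish at $z=1$. Then $v(1)=0$, because $\partial_zR(1)\ne0$. After subtracting multiples of the two trivial triples, we may assume that $\delta\mathbf X(1)=0$ and $\delta\mathbf Y(1)=0$. Multiply the triple by $1/(z-1)$ or by $z/(z-1)$. The first two entries remain polynomials of degree at most one, and \eqref{v} and \eqref{four} are preserved. So $J=(z-1)e$ with $e\in\mathcal J$ and $ze\in\mathcal J$.

Let $\mathcal E$ be the $(n-1)$-dimensional space of the fields $e$ obtained in this way. If a field of $\mathcal J$ vanishes at a point, its derivative there determines it and is tangent to the indicatrix. Apply this to $(z-z_0)e$ for each $z_0$ near $1$. We find that $g_{\dot\gamma}(\dot\gamma,e)=0$ along $\gamma$, and that evaluation at any point maps $\mathcal E$ isomorphically onto $\dot\gamma^\perp$. Counting dimensions, we obtain
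\begin{equation}\label{split}
\mathcal J=\R\dot\gamma\oplus\mathcal E\oplus z\mathcal E .
\end{equation}

\medskip
\noindent\emph{Step 3: conclusion.} By \eqref{split}, $g_{\dot\gamma}(\dot\gamma,J)$ is constant for every $J\in\mathcal J$. This says that our flow preserves the Hilbert contact form. The form takes the value $1$ on the generator of the flow. So the generator is the Reeb field, which is the geodesic spray. Thus the curves are geodesics, and $\mathcal J$ consists of Jacobi fields.

For $e\in\mathcal E$ put $E=z^{1/2}e$. Then $z^{\pm1/2}E$ are both Jacobi fields, and $z^{1/2}=\exp t$. Let $\mathbf R$ be the Riemann curvature operator of $\dot\gamma$, and let dots denote covariant derivatives. The two Jacobi equations read
\begin{equation}\label{par}
\ddot E\pm2\dot E+E+\mathbf RE=0 .
\end{equation}
Hence $\dot E=0$ and $\mathbf RE=-E$. These fields span $\dot\gamma^\perp$, so the flag curvature is $-1$.
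\end{proof}

\subsection{Proof of Theorem \ref{C}}

By Lemmas \ref{conv} and \ref{K}, $(N,F_\alpha)$ is a real analytic space form $N(-1)$. The function $r$ is isoparametric, because $F_\alpha(\nabla r)$ and $\hat\Delta r$ are $G$-invariant.

Fix a unit vector $Y_0$. The stabilizer of $(X_0,Y_0)$ in $G$ is $O(m_2)\times O(m_1)$. Its fixed set in $N$ is the curve $\{X\in\R_+X_0,\ Y\in\R Y_0\}$, which is therefore a geodesic. Parametrize it by arc length as $\gamma(t)$, with $\gamma(0)\in S$. The stabilizer fixes no nonzero covector of an orbit at $\gamma(t)$, so $\gamma$ is normal to all orbits. The group $G$ is transitive on the unit normals of $S$. Hence the orbit through $\gamma(t)$, $t>0$, is the tube of radius $t$ over $S$.

The data of $\gamma$ at $t=0$ are fixed by the stabilizer. So $A,B\in\R X_0$ and $a=-b\in\R Y_0$. For $\alpha=1$ we have $A=B=\frac12X_0$ and $|a|=\frac12$. By \eqref{six} and continuity, $\sigma,\tau>0$, the polynomial $P_2$ has a double zero at $\zeta=1$, and $P_3$ has a double zero at the point $\zeta_1<0$ where $A+B\zeta$ vanishes. Thus $1$ and $\zeta_1$ are the two critical points of $R$. Since $\zeta_1\notin[\zeta_-,\zeta_+]$, we may define $\beta$ by
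$$z(\zeta_1)=-\exp(-2\beta).$$

\medskip
\noindent\emph{The principal curvatures.} Let $X_1\ne0$ be orthogonal to $X_0$. Vary $A$ and $B$ by arbitrary multiples of $X_1$, keeping the other data fixed. This satisfies the linearization of the regular system \eqref{six}, and does not change \eqref{z} to first order. By \eqref{curve}, the resulting Jacobi fields are the linear combinations of $e$ and $ze$, where $e$ is a nonvanishing function times $(X_1,0)$. By the computation \eqref{par}, $E=z^{1/2}e$ is parallel.

The Killing field of the boost in the plane of $X_0$ and $X_1$ is the combination that has the factor $\langle A+B\zeta,X_0\rangle$. It is therefore a constant multiple of
$$\big(z-z(\zeta_1)\big)e=2\exp(-\beta)\cosh(t+\beta)\,E .$$
This holds near $t=0$, and hence for all $t$ by the Jacobi equation. The Killing fields of the rotations of $Y$ vanish at $t=0$. So they are $\sinh t$ times parallel fields.

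A Killing field $J$ of $G$ commutes with the normal field of the orbits, so $A_{\dot\gamma}J=-\dot J$. This gives the principal curvatures in (1), and at $t=0$ the shape operator in (2).

\medskip
\noindent\emph{The value of $\beta$.} Use the coordinate $\xi=(\zeta-1)/(\zeta-\zeta_1)$. We have
$$\zeta_1<0<\tau/\kappa<\zeta_-<1<\zeta_+<1/\sigma .$$
So \eqref{R} becomes
$$R=2\Big(\frac{1-u_1\xi}{1-u_2\xi}\Big)^{\alpha}\,\frac{1+v_1\xi}{1+v_2\xi},\qquad u_1>u_2>0,\quad v_1>v_2>0 .$$
The form $dR$ vanishes at $\xi=0$ and at $\xi=\infty$. These two conditions give
$$v_1-v_2=\alpha(u_1-u_2),\qquad v_1v_2=u_1u_2 .$$

Put $U=u_1+u_2$, $V=v_1+v_2$ and $W=u_1u_2$. Then $V^2-U^2=(\alpha^2-1)(u_1-u_2)^2$, so $V-U$ has the sign of $\alpha-1$. Moreover,
$$\frac{d\log R}{d\xi}=-\frac{(v_1-v_2)(U+V)\,\xi}{\Lambda(\xi)},\qquad \Lambda=(1-U\xi+W\xi^2)(1+V\xi+W\xi^2),$$
and
$$\Lambda(\xi)-\Lambda(-\xi)=2(V-U)\,\xi\,(1+W\xi^2).$$

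On the interval $(-1/v_1,1/u_1)$ we have $\Lambda>0$, so $R$ decreases as $\xi$ moves away from $0$. By integration, $R(\xi)-R(-\xi)$ has the sign of $\alpha-1$ whenever $\xi>0$ and both $\pm\xi$ lie in this interval. The points $\zeta_\pm$ correspond to the solutions $\xi_-<0<\xi_+$ of $R=1$ in the interval. It follows that $\xi_+-|\xi_-|$ has the sign of $\alpha-1$.

By \eqref{z}, $z$ is the multiple of $(\xi-\xi_-)/(\xi_+-\xi)$ that equals $1$ at $\xi=0$. Evaluating at $\xi=\infty$ gives
$$\beta=\frac12\log\frac{|\xi_-|}{\xi_+}.$$
Thus $\beta$ is continuous in $\alpha$ and has the sign of $1-\alpha$. It therefore takes every sufficiently small value, at parameters $\alpha$ that tend to $1$ as $\beta\to0$. For $\beta\ne0$ we have $\coth t\,\tanh(t+\beta)\ne1$, so the general Cartan formula fails. The uniform convergence follows from Lemma \ref{conv}.\hfill$\square$

\end{document}
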